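\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,body={16cm,23cm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{fact}{Fact}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1 & #2 \\ #3 & #4 \end{smallmatrix}\bigr)}

\begin{document}
\title{A short proof of the Lawson--Wuthrich vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Lawson and Wuthrich listed the elliptic curves $E/\QQ$ and primes $p$ for which $H^1\bigl(\Gal(\QQ(E[p])/\QQ),E[p]\bigr)$ is non-zero. We give a short proof of their theorem that needs neither Mazur's theorem on rational isogenies nor a computer. The same lemmas yield the corresponding list for $E[p^i]$ with $p>3$, where two corrections to their statement are needed at $p=5$.

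\section{Introduction}

Fix an elliptic curve $E/\QQ$ and a prime $p$, and write $G\leq\GL\bigl(E[p]\bigr)$ for the Galois group of $\QQ(E[p])/\QQ$. The group $H^1\bigl(G,E[p]\bigr)$ consists of the classes in $H^1\bigl(\QQ,E[p]\bigr)$ that are lost on restriction to the $p$-division field, so one often needs to know that it vanishes. Our aim is a simple proof of the main theorem of Lawson and Wuthrich, Theorem~1 in~\cite{lw}.

\begin{thm}\label{thm1}
  The group $H^1\bigl(G,E[p]\bigr)$ has order $p$ in the three situations below, and it is zero in all others.
  \begin{itemize}
    \item $p=3$, and $E$ has a rational point of order $3$ and only one $3$-isogeny over $\QQ$.
    \item $p=5$, and the quadratic twist of $E$ by $5$ has a rational point of order $5$ and only one $5$-isogeny over $\QQ$.
    \item $p=11$, and $E$ is the curve $C\colon y^2+xy=x^3+x^2-3632\,x+82757$, which is 121c2 in~\cite{cremona}.
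  \end{itemize}
\end{thm}

The proof in~\cite{lw} first uses the classification of subgroups of $\GL_2(\FF_p)$ to reach a condition on an isogeny character. Mazur's isogeny theorem~\cite{mazur_isog} then reduces the case $p>5$ to five $j$-invariants. The two for $p=17$ are excluded by traces of Frobenius, and the three for $p=11$ are decided by machine computations of torsion points over $\QQ(\mu_{11})$.

The closest other work is that of \c{C}iperiani and Stix~\cite{cs}, from whom we take two ideas. They obtain the character condition as a necessary one by restricting to a Sylow subgroup (their Section~3). They also bound $p$ by means of a Frobenius element above $2$ (see their Theorem~B), in the manner of Mazur's use of small primes in~\cite{mazur_isog}, and they single out two curves at $p=11$. Over $\QQ$, this bound comes down to evaluating one cubic at seven integers.

What we add is a treatment of $p=11$ in which no torsion point, division polynomial or isogeny is computed. There is at most one exceptional curve because two would produce four rational points on $Y_0(11)$, which has only three. The curve $C$ is exceptional because its $j$-invariant is the smallest of the three, and this forces the kernel of its isogeny to be real. Beyond textbook material, the whole proof uses only the classical list of these three points, on which~\cite{lw} relies as well.

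Our lemmas also apply to $G_i=\Gal\bigl(\QQ(E[p^i])/\QQ\bigr)$.

\begin{thm}\label{thm2}
  Let $p>3$ and $i\geq 2$. Then $H^1\bigl(G_i,E[p^i]\bigr)\neq 0$ exactly in the following situations.
  \begin{itemize}
    \item $p\in\{5,7\}$, and $E$ has a rational point of order $p$.
    \item $p=5$, and the quadratic twist of $E$ by $5$ has a rational point of order $5$.
    \item $p=5$, and there is a $5$-isogeny $\varphi\colon E\to E'$ over $\QQ$ such that the points in the kernel of its dual become rational on the twist of $E'$ by $5$. If $i=2$, we also require that $\varphi$ does not extend to a cyclic isogeny $E\to E'\to E''$ of degree $25$ over $\QQ$.
    \item $p=11$, and $E$ is 121c2 or the $11$-isogenous curve 121c1.
  \end{itemize}
\end{thm}

This is Theorem~2 of~\cite{lw}, with two corrections for curves with a cyclic $25$-isogeny; they are explained at the end of the paper. Its proof uses Mazur's torsion theorem~\cite{mazur_tors} and Kenku's theorem on $X_0(125)$~\cite{kenku}, but avoids the results on $p$-adic images from~\cite{greenberg,grss} that are used in~\cite{lw}.

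Section~\ref{sec:prelim} fixes notation and recalls two standard facts. Theorem~\ref{thm1} is proved in Section~\ref{sec:main}. Section~\ref{sec:higher}, which is not needed for it, contains the proof of Theorem~\ref{thm2}.

\section{Preliminaries and notation}\label{sec:prelim}

Put $V=E[p]$, and let $\omega\colon\Gal(\bar\QQ/\QQ)\to\FF_p^\times$ be the cyclotomic character, which is surjective. A \emph{line} of $E$ will always mean a Galois-stable subgroup $L\subset V$ of order $p$, that is, the kernel of a $p$-isogeny over $\QQ$. Given $L$, we denote by $\psi$ and $\chi$ the characters on $L$ and on $V/L$. The Weil pairing gives $\psi\chi=\omega$. We call $L$ \emph{special} if
\[
  \psi=\chi^2,\qquad\text{or equivalently}\qquad \chi^3=\omega .
\]
A quadratic twist preserves the set of lines and multiplies both $\psi$ and $\chi$ by the twisting character. Passing from $(E,L)$ to $(E/L,V/L)$ exchanges $\psi$ and $\chi$.

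For a prime $\ell$, let $\Fr_\ell\in\Gal(\bar\QQ/\QQ)$ be any Frobenius element at $\ell$.

\begin{lem}\label{lem:frob}
  Let $p>3$ and $\ell\neq p$. Suppose that $E$ has a line with $\psi$ unramified at $\ell$. Then the characteristic polynomial of $\Fr_\ell$ on the Tate module $T_pE$ is $X^2-tX+\ell$ for an integer $t$ with $|t|\leq \ell+1$.
\end{lem}
\begin{proof}
  The curve has a point of order $p$ over a finite unramified extension $K/\QQ_\ell$. If the reduction at $\ell$ were additive, it would remain so over $K$, and $E(K)$ would have a pro-$\ell$ subgroup of index at most $4$; see Chapter~VII of~\cite{aec}. This is impossible. For good reduction, Hasse's bound gives $|t|\leq 2\sqrt{\ell}$. For multiplicative reduction, the Tate curve gives $t=\pm(\ell+1)$.
\end{proof}

The modular curve $X_0(11)$ is an elliptic curve with five rational points, two of which are cusps. We use this in the following form, for which see~\cite{ligozat} and pages 78--80 of~\cite{antwerp}.

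\begin{fact}
  Up to isomorphism over $\bar\QQ$, there are exactly three pairs $(E,L)$ consisting of an elliptic curve over $\QQ$ and a line of order $11$. Their $j$-invariants are $-11^2$, $-2^{15}$ and $-11\cdot 131^3$.
\end{fact}

None of these values is $0$ or $1728$. Hence two such pairs that are isomorphic over $\bar\QQ$ are quadratic twists of each other, and every curve over $\QQ$ with one of these $j$-invariants has a line.

\section{Proof of Theorem~\ref{thm1}}\label{sec:main}

We first translate the problem into one about lines. The cyclic group calculation in the next proof is the one found in both~\cite{cs} and~\cite{lw}.

\begin{lem}\label{lem:group}
  If $p$ is odd, $E$ has exactly one line, and this line is special, then $H^1(G,V)$ has order $p$. Otherwise it is zero.
\end{lem}
\begin{proof}
  If $p\nmid |G|$, then $H^1(G,V)=0$, and by Maschke's theorem $E$ cannot have exactly one line. So we may choose a basis in which $G$ contains $h=\sm{1}{1}{0}{1}$. Then $H=\langle h\rangle$ is a Sylow $p$-subgroup, and $L=V^H=(h-1)V$ is the only possible line. Restriction embeds $H^1(G,V)$ in
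  \[
    H^1(H,V)\cong\ker\bigl((h-1)^{p-1}\bigr)/L .
  \]
  This is zero for $p=2$, so let $p$ be odd. Then $(h-1)^{p-1}=0$, and the natural map $H^1(H,V)\to\Hom(H,V/L)$ is an isomorphism.

  Suppose that $L$ is not stable. Then $G$ contains a conjugate of $H$ fixing another subgroup $L'$ of order $p$. In a basis taken from $L$ and $L'$, it contains all elementary matrices, hence $\SL_2(\FF_p)$, hence $-1$. This central element acts on $H^1(G,V)$ both trivially and as $-1$, so the group is zero.

  Suppose that $L$ is stable. Then $H$ is normal of index prime to $p$, so $H^1(G,V)=\Hom(H,V/L)^G$. Now $G$ acts on $H$ by $\psi/\chi$ and on $V/L$ by $\chi$. The invariants have order $p$ if these two characters agree, and are zero if not.
\end{proof}

\begin{lem}\label{lem:bound}
  If $p>5$ and $E$ has a special line, then $p=11$.
\end{lem}
\begin{proof}
  As $\chi^3=\omega$ is surjective, cubing is a bijection of $\FF_p^\times$. So $\chi$ and $\psi$ are powers of $\omega$, and Lemma~\ref{lem:frob} applies with $\ell=2$. Put $v=\chi(\Fr_2)$. In $\FF_p$ we have $v^3=2$ and $t=v+v^2$, whence
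  \[
    t^3=v^3+v^6+3v^3(v+v^2)=6+6t .
  \]
  At $t=-3,-2,\dots,3$, the polynomial $t^3-6t-6$ takes the values $-15$, $-2$, $-1$, $-6$, $-11$, $-10$, $3$. The only prime greater than $5$ dividing one of them is $11$.
\end{proof}

For $p=11$, a line is special precisely when $\chi=\omega^7$, that is, when $\psi=\omega^4$.

\begin{lem}\label{lem:unique}
  Up to isomorphism over $\QQ$, at most one elliptic curve has a special line of order $11$.
\end{lem}
\begin{proof}
  The character $\psi^2$ is unchanged by quadratic twists, so it is an invariant of each of the three classes in the Fact. The involution $(E,L)\mapsto(E/L,V/L)$ exchanges the classes with $\psi^2=\omega^8$ and those with $\psi^2=\omega^4$. Two disjoint subsets of equal size in a set of three have at most one element each. Hence any two pairs with $\psi=\omega^4$ are quadratic twists of each other. The twist is trivial, since it does not change $\psi$.
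\end{proof}

\begin{lem}\label{lem:exist}
  The curve $C$ has exactly one line of order $11$, and this line is special.
\end{lem}
\begin{proof}
  The equation of $C$ has $c_4=11^3\cdot 131$, $c_6=-11^4\cdot 4973$ and $\Delta=-11^8$. Thus $j(C)=-11\cdot 131^3$, and $C$ has a line. Let $L$ be any line of $C$. Its character is unramified outside $11$, so $\psi=\omega^k$ for some $k$ by the Kronecker--Weber theorem. The reduction $y^2+xy=x^3+x^2+1$ has two points over $\FF_2$. Therefore $\psi(\Fr_2)=2^k$ is a root of
  \[
    X^2-X+2\equiv (X-2^4)(X-2^7)\pmod{11},
  \]
  and $\psi$ is $\omega^4$ or $\omega^7$. We tell these apart by complex conjugation.

  Let $E_q$ be the Tate curve, with $q$ in the real interval $I=(-e^{-\pi\sqrt3},0)$. It is defined over $\RR$, and the isomorphism $E_q(\CC)\cong\CC^\times/q^{\ZZ}$ commutes with conjugation; see Sections~V.1 and~V.2 of~\cite{ataec}. The interval $I$ corresponds to the vertical edge of the usual fundamental domain, so $j(E_q)$ decreases strictly from $0$ to $-\infty$ along it. In particular $j(E_q)\neq 1728$, so $c_6(E_q)=-1+O(q)$ has no zero on $I$ and is negative there. Choose $q\in I$ with $j(E_q)=j(C)$. Since $c_6(C)$ is also negative, $C$ is isomorphic to $E_q$ over $\RR$.

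  The $11$-torsion of $\CC^\times/q^\ZZ$ is generated by $\mu_{11}$ and the real eleventh root of $q$. If $\psi=\omega^7$, then conjugation acts on $L$ as $-1$, so $L=\mu_{11}$. Raising to the eleventh power then identifies $C/L$ with $E_{q^{11}}$ over $\CC$. As $q<q^{11}<0$, we get $j(C/L)<j(C)$. But $C/L$ has a line, and $j(C)$ is the smallest value in the Fact. This contradiction shows that $\psi=\omega^4$.

  So every line of $C$ is special. If there were two, the determinant $\omega$ would equal $\omega^8$, which it does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
  We apply Lemma~\ref{lem:group}, which settles $p=2$ at once. For $p=3$ we have $\chi^2=1$, so a line is special if and only if its points are rational. For $p=5$, a line is special if and only if $\chi=\omega^3$, that is, $\psi=\omega^2$. Since $\omega^2$ is the character of $\QQ(\sqrt5)$, this says that its points become rational on the twist by $5$. For $p>5$, Lemmas~\ref{lem:bound}, \ref{lem:unique} and~\ref{lem:exist} show that the condition of Lemma~\ref{lem:group} holds for $(C,11)$ and for no other pair.
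\end{proof}

\section{Results for $i>1$}\label{sec:higher}

From here on $p>3$ and $i\geq 2$; in particular $\omega^2\neq 1$. We treat separately the curves with and without a rational point of order $p$. By Mazur's torsion theorem~\cite{mazur_tors}, such a point can exist only if $p$ is $5$ or $7$.

\begin{lem}\label{lem:torsion}
  If $E$ has a rational point $P$ of order $p$, then $H^1\bigl(G_i,E[p^i]\bigr)\neq 0$.
\end{lem}
\begin{proof}
  Define a homomorphism $\lambda\colon G_i\to\FF_p$ by $\det(g)^{p-1}\equiv 1+p\,\lambda(g)\pmod{p^2}$. Suppose that the cocycle $g\mapsto\lambda(g)P$ is a coboundary, so that $gQ=Q+\lambda(g)P$ for some $Q\in E[p^i]$ and all $g$. For $\ell\in\{2,3\}$, take $t$ as in Lemma~\ref{lem:frob} and put $n=\ell+1-t$, so that $0\leq n\leq 8$. Applying $\Fr_\ell^2-t\Fr_\ell+\ell=0$ to $P$ shows that $n\in\{0,p\}$. Applying it to $Q$ then gives
  \[
    n\,Q=(\ell-1)\,\frac{\ell^{p-1}-1}{p}\,P .
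  \]
  For $\ell=2$ and $3$, the right-hand sides are $3P$ and $2P$ if $p=5$, and $2P$ and $5P$ if $p=7$. They are non-zero, so both equal $pQ$. Yet they are distinct, a contradiction.
\end{proof}

The next proof compares the composition factors of $V$ and $\End(V)$, as is done in~\cite{cs}. Its first half is the familiar change of lattice from Ribet's lemma, and the congruence for $h^p$ in its second half comes from Serre's lifting lemma (page IV-23 of~\cite{serre}).

\begin{prop}\label{prop:higher}
  Suppose that $E(\QQ)[p]=0$. Then $H^1\bigl(G_i,E[p^i]\bigr)\neq 0$ if and only if
  \begin{itemize}
    \item[(a)] $H^1(G,V)\neq 0$, or
    \item[(b)] $E$ has a line $L$ with $\chi=\psi^2$ that lies in no Galois-stable cyclic subgroup of order $p^i$.
  \end{itemize}
\end{prop}
\begin{proof}
  No $E[p^j]$ has non-zero invariants, so the long exact sequences identify $H^1(G_i,V)$ with the $p$-torsion of $H^1\bigl(G_i,E[p^i]\bigr)$. It is therefore enough to decide when $H^1(G_i,V)\neq 0$. By inflation, this holds in case~(a).

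  Assume (b). Let $D\supset L$ be a stable cyclic subgroup of order $p^n$ with $n$ maximal, so $1\leq n<i$. Choose a basis $e_1,e_2$ of $E[p^{n+1}]$ with $D=\langle pe_1\rangle$. Each $g\in G_i$ acts by a matrix $\sm{a}{b}{p^nc}{d}$, and $g\mapsto c/a \bmod p$ is a cocycle with values in $\FF_p(\chi/\psi)\cong L$. If it were a coboundary, there would be an $x$ with $c\equiv x(a-d)\pmod p$ for all $g$. Then $e_1+p^nx\,e_2$ would generate a stable subgroup, contradicting the maximality of $n$. So $H^1(G_i,L)\neq 0$. Moreover $\chi\neq1$, because $\chi^3=\omega^2$. Hence $H^1(G_i,L)$ injects into $H^1(G_i,V)$.

  Conversely, assume that (a) fails and that $\xi$ is a cocycle with non-zero class in $H^1(G_i,V)$. Put $U_k=\ker(G_i\to G_k)$. By inflation-restriction, $\xi$ restricts to a non-zero equivariant homomorphism on $U_1$. Take the largest $k<i$ with $\xi(U_k)\neq 0$. The map $1+p^kX\mapsto X$ identifies $U_k/U_{k+1}$ with a submodule $A$ of $\End(V)$, and $\xi$ induces a non-zero equivariant map $f\colon A\to V$.

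  The module $\End(V)$ is self-dual. As it contains the scalars, it has at most one composition factor of dimension $2$. If $V$ were irreducible, it would be this factor and hence self-dual, contradicting $\omega^2\neq 1$. So $f(A)$ contains a line $L$, whose character $\psi$ is non-trivial and occurs in $A$. Use a basis of $V$ with first vector in $L$. The composition factors of $\End(V)$ are then $\psi/\chi$, $1$, $1$ on the upper triangular matrices, and $\chi/\psi$ on the quotient by them.

  Suppose that $\chi=1$. Then $L$ has no stable complement, as $E(\QQ)[p]=0$. So some $h=1+N\in G_i$ reduces to $\sm{1}{1}{0}{1}$. Since $N^2\equiv 0\pmod p$ and $p>3$, the binomial theorem gives $h^p\equiv 1+pN\pmod{p^2}$, and then $h^{p^k}\equiv 1+p^kN\pmod{p^{k+1}}$. Thus the reduction $\bar N=\sm{0}{1}{0}{0}$ lies in $A$, and
  \[
    f(\bar N)=\xi\bigl(h^{p^k}\bigr)=(h-1)^{p^k-1}\,\xi(h)=0 .
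  \]
  So $\psi=\omega$ occurs in $\End(V)/\FF_p\bar N$, whose factors are $1$, $1$ and $\omega^{-1}$. This is impossible.

  Therefore $\psi$ is neither $1$ nor $\psi/\chi$. It follows that $\psi=\chi/\psi$ and that $A$ is not upper triangular. A stable cyclic subgroup of order $p^i$ containing $L$ would make $G_i$, and with it $A$, upper triangular. So (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
  By Lemma~\ref{lem:torsion}, we may assume that $E(\QQ)[p]=0$. We have to match (a) and (b) with the last three items of the theorem.

  Let $p=5$. The condition $\chi=\psi^2$ means $\chi=\omega^2$. By~\cite{kenku} there is no cyclic isogeny of degree $125$ over $\QQ$, so (b) is precisely the third item. By Theorem~\ref{thm1}, (a) describes the curves in the second item that have only one line. Any other curve in the second item has $V=L_0\oplus L$, with characters $\omega^2$ and $\omega^3$. Then $L$ satisfies (b), since a stable cyclic subgroup $D\supset L$ of order $25$ would give a cyclic isogeny $E/L_0\to E\to E/D$ of degree $125$.

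  Let $p>5$. Then (a) means that $(E,p)=(C,11)$. The condition $\chi=\psi^2$ says that $V/L$ is a special line of $E/L$. By Lemmas~\ref{lem:bound}, \ref{lem:unique} and~\ref{lem:exist}, this happens exactly when $p=11$ and $E/L\cong C$. In that case $E$ is the quotient of $C$ by its line, which is 121c1. This curve does satisfy (b), since a stable cyclic subgroup of order $121$ containing $L$ would give a second line of $C$.
\end{proof}

We end with the two differences from Theorem~2 of~\cite{lw}, as stated in the arXiv version. The curve 11a2 has no rational point of order $5$. Its only line is isomorphic to $\mu_5$ and lies in a stable cyclic subgroup of order $25$.
\begin{itemize}
  \item For 11a2, Proposition~\ref{prop:higher} gives $H^1\bigl(G_i,E[5^i]\bigr)=0$ for all $i\geq 2$, in agreement with Theorem~2 of Cha~\cite{cha}. However, this curve falls under the fourth exception listed in~\cite{lw}.
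  \item For the twist of 11a2 by $5$, the only line has $\psi=\omega^3$ and $\chi=\omega^2$. So the group is zero for $i=2$ and non-zero for all $i\geq 3$, whereas~\cite{lw} states that vanishing for $i=2$ implies vanishing for all larger $i$.
\end{itemize}

\end{document}
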